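\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\EST}{\mathrm{EST}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cost}{cost}

\title{Approximating Dasgupta Cost in Sublinear Time without Seeds}
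\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $(k,\e)$-clusterable if it splits into at most $k$ expanders of outer conductance at most $\e$. Kapralov, Kumar, Lattanzi, Mousavifar and Wrzos-Kaminska [ICALP'25] estimate the Dasgupta cost of such a graph within a factor $O(\sqrt{\log k})$ in time $\approx n^{1/2+O(\e)}$. They require bounded degrees, clusters of comparable size, and seed vertices whose cluster labels are known.

We remove all three requirements, and we determine the query complexity of constant factor approximation. Without labels, and for arbitrary degrees and cluster sizes, $\approx n^{1/2+O(\e)}$ queries give an $O(1)$ approximation. The additional computation is exponential in $\poly(k)$ only. If the time must be polynomial in $k$, the ratio is $O(\sqrt{\log k})$. We prove that a constant factor approximation needs $n^{1/2+\Omega(\e)}$ queries, even on regular graphs with equal clusters and $n^{1/3}$ labeled seeds. When nothing is assumed about the outer conductance, we show that an $O(C)$ approximation has query complexity $n^{1/2+\Theta(1/C)}$.
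\end{abstract}

\section{Introduction}

Short random walks reveal a great deal about a graph that is made of a few expanders. With roughly $\sqrt n$ walks one can test whether the graph has this form \cite{GR11,CPS15,CKK18} and find the cluster of most vertices \cite{GKL21}. It is harder to learn how the clusters are connected to each other. A standard summary of these connections is the Dasgupta cost \cite{Das16}, the cost of the best hierarchical clustering of the graph.

Kapralov, Kumar, Lattanzi, Mousavifar and Wrzos-Kaminska \cite{KKLMW25} gave the first sublinear time estimator of this cost for clusterable graphs. Suppose that $G$ has maximum degree $d_{\max}$ and consists of $k$ clusters of comparable size, with inner conductance $\varphi$ and outer conductance $\e\ll\varphi^2$. Their algorithm has ratio $O(\sqrt{\log k}/\varphi^{11})$ and runs in time $\approx n^{1/2+O(\e/\varphi^2)}d_{\max}^{O(1)}$. It is given random \emph{seed} vertices with their true cluster labels. To our knowledge this is the best result to date.

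A clustering oracle is no substitute for the seeds. Its guarantee allows an $\e$ fraction of the vertices to be misplaced. In a $d$-regular graph these vertices can add $\e dn^2$ to the cost of a hierarchy, while the optimum may be as small as $dn^2/k$. This leads to the question of this paper.

\begin{center}
\fbox{\parbox{0.88\textwidth}{\centering How many queries are needed to approximate the Dasgupta cost of a clusterable graph when no labels are available?}}
\end{center}

\paragraph{The upper bound.} We show that labels are unnecessary, and so are the assumptions on degrees and cluster sizes.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
The Dasgupta cost of any $(k,\varphi,\e)$-clusterable graph can be estimated without labels, using $\approx n^{1/2+O(\e/\varphi^2)}$ queries. The ratio is $O(\sqrt{\log k}/\varphi^2)$ in time $\approx n^{1/2+O(\e/\varphi^2)}$. It is $O(1/\varphi^2)$ with additional time $2^{O(k^2\log k)}\polylog n$.
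\end{theorem}

The bound does not depend on the degrees, so it is $\approx n^{1/2+O(\e)}$ even for graphs with $n^2$ edges. If the outer conductance is unrestricted, the same algorithm achieves ratio $O(C/\varphi^2)$ with $\approx n^{1/2+O(1/C)}$ queries.

\paragraph{The lower bound.} The lower bound noted in \cite{KKLMW25} is $\Omega(\sqrt{n/k})$. We show that for constant $\varphi$ both exponents above are correct.

\begin{theorem}[Informal version of Theorem~\ref{thm:lower}]
A constant factor approximation on $(k,\Omega(1),\e)$-clusterable graphs needs $n^{1/2+\Omega(\e)}$ queries, even with $n^{1/3}$ labeled seeds. Without a bound on the outer conductance, a $C$-approximation needs $n^{1/2+\Omega(1/C)}$ queries.
\end{theorem}

\begin{remark}
Every graph splits into $n$ singleton clusters. A constant ratio in time $\poly(k)$ would therefore apply to all graphs, where constant factor approximation is hard under the Small-Set Expansion hypothesis \cite{CC17}.
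\end{remark}

\begin{remark}
Our bounds match for constant $\varphi$, up to the constant multiplying $\e$ or $1/C$ in the exponent. We do not determine the best dependence on $\varphi$ or $k$. If exactly $k$ equal clusters are promised and the ratio $C$ is large, the excess of the exponent over $1/2$ is only located between $\Omega(\e/C)$ and $O(\min(\e,1/C))$.
\end{remark}

\noindent{\bf Related work on clusterable graphs.} Counting collisions of random walks goes back to Goldreich and Ron \cite{GR11}. It underlies the testers of \cite{CPS15,CKK18} and the clustering oracles of \cite{GKL21,SP23,KKW26}. Noisy labels are studied in \cite{FKK25}. These oracles bound the number of misclassified vertices, whereas we need an error that scales with each individual cut. Kapralov, Kochetkova and Wrzos-Kaminska \cite{KKW26} approximate the spectral projection by a polynomial of the walk matrix with small coefficients. We use this idea with a different polynomial, which avoids their factor $\log(1/\e)$ in the exponent. Our hard instances adapt the noisy parity construction of Chiplunkar et al.\ \cite{CKK18}; see also Yoshida \cite{Yos11}.

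\smallskip
\noindent{\bf Related work on hierarchical clustering.} Charikar and Chatziafratis \cite{CC17} give an $O(\sqrt{\log n})$ approximation on general graphs. We use their decomposition of the cost into scales. Manghiuc and Sun \cite{MS21} and Laenen, Manghiuc and Sun \cite{LMS23} obtain constant factors on well-clustered graphs, reading the whole input. We borrow the idea of contracting clusters and degree classes from these papers and from \cite{KKLMW25}. The sublinear algorithm of \cite{KKLM23} assumes a planted structure at every level of the hierarchy. Query bounds for general graphs, which are at least linear in $n$, appear in \cite{AKLP22}.

\subsection{Basic definitions}

Graphs are undirected and may have loops and parallel edges. The degrees satisfy $1\le d_x\le n$, and a loop adds one to the degree. We write $\vol(S)=\sum_{x\in S}d_x$ and $\partial S=|E(S,V\setminus S)|$.

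\begin{definition}[Clusterable graphs]
A graph is \emph{$(k,\varphi)$-clusterable} if $V$ has a partition into at most $k$ clusters $C_i$ such that $|E(S,C_i\setminus S)|\ge\varphi\vol(S)$ for all $S\subseteq C_i$ with $\vol(S)\le\vol(C_i)/2$. It is \emph{$(k,\varphi,\e)$-clusterable} if, in addition, $\partial C_i\le\e\vol(C_i)$ for all $i$.
\end{definition}

This includes the instances of \cite{KKLMW25}, which are padded with loops to become regular.

\begin{definition}[Dasgupta cost]
Consider a rooted tree with leaf set $V$. Each edge $xy$ with $x\ne y$ pays the number of leaves of the smallest subtree containing $x$ and $y$. We denote by $\OPT$ the minimum total payment over all trees.
\end{definition}

\noindent{\bf The access model.} The algorithm knows $V=[n]$ and $\vol(V)$. In one query it can obtain the degree of a vertex, the $i$-th neighbor of a vertex, or a \emph{stationary vertex}, that is, an independent sample drawn with probability proportional to degree. This is the random sample model of \cite{KKLMW25} with the labels erased. In a regular graph a stationary vertex is uniform, so neighbor queries alone suffice. Arithmetic has unit cost, and eigendecompositions take polynomial time.

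\section{Technical overview}

We use $O^*$ to hide factors polynomial in $k$, $1/\varphi$ and $\log n$. Our two results are as follows.

\begin{theorem}\label{thm:main}
Let $k\ge2$, $\varphi\in(0,1]$ and $1/\log n\le\theta\le1/8$, and let $G$ be $(k,\varphi)$-clusterable. Put $\Gamma=1/\varphi^2$ if $G$ is $(k,\varphi,\theta\varphi^2)$-clusterable, and $\Gamma=1/(\theta\varphi^2)$ otherwise. Algorithm~\ref{alg:main} makes $O^*(n^{1/2+O(\theta)})$ queries, and with probability at least $2/3$ its output satisfies
\[\OPT\le\EST\le O(\alpha\Gamma)\cdot\OPT .\]
One can take $\alpha=\sqrt{\log k}$ with running time $O^*(n^{1/2+O(\theta)})$, or $\alpha=1$ with additional time $2^{O(k^2\log k)}\polylog n$.
\end{theorem}

For a $(k,\varphi,\e)$-clusterable graph, choose the admissible $\theta$ closest to $\e/\varphi^2$. Then $\Gamma=O(1/\varphi^2)$ for every $\e$. The median of $O(\log n)$ runs is correct with high probability.

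\begin{theorem}\label{thm:lower}
There are absolute constants $c,\varphi_0>0$ with the following property. Fix $0<\e\le c$, $C\ge1$ and $k\ge C/(c\e)$, and let $n$ be a sufficiently large multiple of $2k$. Consider algorithms that succeed with probability $2/3$ on simple $12$-regular $(k,\varphi_0,\e)$-clusterable graphs.
\begin{enumerate}
\item[(i)] A $C$-approximation of $\OPT$ needs $n^{1/2+c\e/C}$ queries. This holds even if there are exactly $k$ clusters of equal size and $n^{1/3}$ random labeled seeds are given.
\item[(ii)] If $k$ is only an upper bound on the number of clusters and no seeds are given, a $(c/\e)$-approximation needs $n^{1/2+c\e}$ queries.
\end{enumerate}
\end{theorem}

\begin{algorithm}[H]
\caption{\textsc{SeedlessCost}$(G,k,\varphi,\theta)$}\label{alg:main}
\begin{algorithmic}[1]
\STATE Compute the scale $W$ from $O(\sqrt n\log n)$ degree queries \hfill\textit{\# Lemma~\ref{lem:W}}
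\STATE $\cA\gets\textsc{PartitionOracle}(G,\varphi/k^2)$ \hfill\textit{\# Theorem~\ref{thm:partition}}
\STATE $\widetilde G\gets$ a sampled estimate of the star graph of $\cA$ \hfill\textit{\# Lemma~\ref{lem:sample}}
\STATE $X\gets\textsc{StarCost}(\widetilde G)$ \hfill\textit{\# Lemma~\ref{lem:solve}}
\STATE \textbf{return} $\EST=32X+\varphi W/(4k)$
\end{algorithmic}
\end{algorithm}

Throughout, $B=n^\theta k\log n/\varphi$, and $\poly(B)$ means $B^{O(1)}$ with an absolute constant in the exponent. We aim for running time $\poly(B)\sqrt n$.

\subsection{Why the degrees do not matter}

For each power of two $D\le n$, let $V_D=\{x:D\le d_x<2D\}$ and $r_D=|\{x:d_x\ge D\}|$. The quantity $W_0=\max_D Dr_D^2$ is at least $n^2$. The algorithm computes some $W\in[W_0,4W_0]$, and we will see that $\OPT\ge\varphi W/(32k)$. An edge pays at most $n$, so cuts need only be known to a small fraction of $\Delta$ edges, where
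\[\Delta=W/n,\qquad N=\vol(V)/\Delta .\]
About $N$ random edges give this precision. Since $|V_D|\le\sqrt{W/D}$ and $W\ge n^2$,
\begin{equation}\label{eq:scale}
\vol(V_D)\le m_D:=2\sqrt{WD}\le2\Delta\sqrt n,\qquad 1/4\le N\le7\sqrt n .
\end{equation}
The upper bound on $N$ follows by summing over $D$, and the lower bound from $\vol(V)\ge Dr_D\ge Dr_D^2/n$. Thus a graph that needs many edge samples has most of its volume on few vertices, where random walks collide early. These two effects cancel.

We call an oracle for a random function on $V$ \emph{cheap} if it is built in expected time $\poly(B)\sqrt n$ and evaluated at a stationary vertex in expected time $\poly(B)\sqrt n/N$. Every vertex has private coins, which are tossed on first use and stored, so the function is well defined. We can afford $\poly(B)N$ stationary evaluations of a cheap oracle.

\subsection{One partition that fits every cut}

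We do not try to recover the clusters. We build a finer partition, whose error on each cut is proportional to the size of that cut. For a partition $\cA$ of $V$, let $\err(S)$ be the minimum of $\vol(S\triangle\widehat S)$ over all unions $\widehat S$ of classes of $\cA$.

\begin{theorem}[\textsc{PartitionOracle}]\label{thm:partition}
Let $1/\poly(B)\le\xi\le1$. There are a cheap oracle for a partition $\cA$ into $O(k^2\log k)$ classes and an event $\cG$ of probability at least $0.95$ such that, for every $S\subseteq V$,
\[\E[\one_{\cG}\err(S)]\le O(\Gamma)(\partial S+\xi\Delta).\]
\end{theorem}

Up to the factor $O(\Gamma)$, the cost is then determined by the numbers of edges between classes and the degrees within each class. Both can be estimated by sampling.

The oracle is built in three stages. First, collisions with a few \emph{centers} approximate a power of the walk matrix, with small relative error. Second, we construct features whose span contains a smoothed version of every indicator $\one_S$. Relative error is too weak for this, because $\partial S$ may be polynomially smaller than $\vol(S)$. We therefore tag vertices with centers to get a crude approximation of $\one_S$, and apply the collision estimate only to the remainder. Third, we reduce the features to $k$ dimensions and cluster them. A single $k$-means solution controls the variance only on average over directions, so we mix several solutions to control every direction.

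Appendix~\ref{sec:main} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:partition}. Appendices~\ref{sec:partition}, \ref{sec:features} and~\ref{sec:kernel} treat the three stages, from last to first. Appendix~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\appendix

\section{Proof of main result (Theorem~\ref{thm:main})}\label{sec:main}

If $k>\sqrt n/2$, we read the whole graph with $O(k^4)$ queries. We then run the polynomial time $O(\sqrt{\log n})$ approximation of \cite{CC17}, or compute $\OPT$ by dynamic programming over subsets in time $2^{O(n)}=2^{O(k^2)}$. From now on $k\le\sqrt n/2$.

\subsection{Decomposing the cost into scales}

For real $s\ge0$, call a partition \emph{$s$-small} if each part is a singleton or has size at most $s$. Let $\cut_G(s)$ be the least number of edges cut by an $s$-small partition, and let $\Psi(G)=\int_0^\infty\cut_G(s)\,ds$.

\begin{lemma}[cf.\ \cite{CC17}]\label{lem:scales}
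$\Psi(G)\le\OPT\le4\Psi(G)$.
\end{lemma}
\begin{proof}
In any tree, the maximal subtrees with at most $\max(s,1)$ leaves form an $s$-small partition. It cuts an edge exactly when that edge pays more than $s$. Integrating over $s$ gives the first inequality.

For the second, refine $V$ successively by optimal $2^j$-small partitions, for $j=\lceil\log_2n\rceil-1,\dots,0$. An edge first cut at level $j$ pays at most $2^{j+1}$ in the resulting tree. Finally, $2^{j+1}\cut_G(2^j)\le4\int_{2^{j-1}}^{2^j}\cut_G(s)\,ds$.
\end{proof}

Call a part of a partition \emph{major} if it holds more than half of the volume of some cluster. There are at most $k$ major parts. Every other part $P$ has $\partial P\ge\varphi\vol(P)$, as we see by intersecting it with each cluster. Hence
\begin{equation}\label{eq:minor}
\vol(\text{union of the parts that are not major})\le(2/\varphi)\cdot\#\{\text{edges cut}\}.
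\end{equation}

\begin{lemma}\label{lem:W}
With probability $0.99$, $O(\sqrt n\log n)$ degree queries yield $W\in[W_0,4W_0]$. For such $W$ we have $\OPT\ge\varphi W/(32k)$.
\end{lemma}
\begin{proof}
Let $D^*$ attain the maximum in $W_0$ and put $r=r_{D^*}$. Since $W_0\ge n^2$ and $D^*\le n$, we have $r\ge\sqrt n\ge2k$.

Estimate all $r_D$ from a uniform sample of vertices. By Chernoff bounds, $\hat r_D\in(1\pm\frac14)r_D$ whenever $r_D\ge\sqrt n/2$, and $\hat r_D\le\sqrt n$ otherwise. So $W=2\max_DD\hat r_D^2$ lies in $[W_0,4W_0]$.

For $s\le r/(2k)$, the major parts of an $s$-small partition contain at most $r/2$ vertices. By \eqref{eq:minor}, $\cut_G(s)\ge\varphi rD^*/4$. Thus $\OPT\ge\Psi(G)\ge\varphi W_0/(8k)$.
\end{proof}

In the rest of the analysis of the algorithm we condition on $W\in[W_0,4W_0]$.

\subsection{The star graph of a partition}

Let $\cA=(A_1,\dots,A_r)$. Its \emph{star graph} $G^*$ has one \emph{hub} for each class and one \emph{leaf} for each vertex of $G$. Hubs $i\ne j$ are joined with weight $|E(A_i,A_j)|$. A leaf $x\in A_i\cap V_D$ is joined to hub $i$ with weight $D$. For graphs of this form, the size of a set of nodes is its number of leaves. We define $\cut$ and $\Psi$ as before, counting edges by weight.

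\begin{lemma}\label{lem:star}
For every $\cA$ we have $\Psi(G)\le2\Psi(G^*)$. For the partition of Theorem~\ref{thm:partition} with $\xi=\varphi/k^2$, we have $\E[\one_\cG\Psi(G^*)]\le O(\Gamma)\OPT$.
\end{lemma}
\begin{proof}
Restrict an $s$-small partition of $G^*$ to the leaves. If it cuts an edge $xy$ of $G$, then $x$ or $y$ is separated from its hub, or their hubs are separated. Since $d_x<2D$ on $V_D$, this gives $\cut_G(s)\le2\cut_{G^*}(s)$.

For the second claim fix $s\ge1$ and an optimal $s$-small partition of $G$. Let $S_1,\dots,S_j$ be its major parts and $S_0$ the union of the others. Let $\widehat S_i$ attain $\err(S_i)$ for $1\le i\le j$. Add each hub to the first $S_i$ such that $\widehat S_i$ contains its class. Make the remaining hubs and the leaves of $S_0$ singletons. This partition of $G^*$ is $s$-small.

Every leaf separated from its hub lies in $U=S_0\cup\bigcup_{i\ge1}(S_i\triangle\widehat S_i)$. An edge of $G$ whose two hubs are separated either meets $U$ or was cut by the original partition. Therefore $\cut_{G^*}(s)\le\cut_G(s)+2\vol(U)$. By \eqref{eq:minor}, Theorem~\ref{thm:partition} and $\sum_i\partial S_i\le2\cut_G(s)$,
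\[\E[\one_\cG\cut_{G^*}(s)]\le O(\Gamma)(\cut_G(s)+k\xi\Delta).\]
The integral over $1\le s\le n$ is $O(\Gamma)(\OPT+\varphi W/k)=O(\Gamma)\OPT$. Scales $s\ge n$ contribute nothing. Scales $s<1$ contribute at most $\vol(V)\le7W/\sqrt n=O(\OPT/\varphi)$, by \eqref{eq:scale}, Lemma~\ref{lem:W} and $k\le\sqrt n/2$.
\end{proof}

\begin{lemma}\label{lem:sample}
From $\poly(B)N$ stationary evaluations of $\cA$ we can construct a star graph $\widetilde G$ such that, with probability $0.99$,
\[\Psi(\widetilde G)\le\Psi(G^*)\le4\Psi(\widetilde G)+\varphi W/(32k).\]
\end{lemma}
\begin{proof}
Let $\zeta=\varphi/(32k(r^2+r\log_2(2n)))$. Sample a stationary vertex and a uniform neighbor of it, which is also stationary. Each of the quantities $q=|E(A_i,A_j)|$ and $q=D|A_i\cap V_D|$ is the mean of a function of this pair with values in $[0,\vol(V)]$. By Chernoff bounds, $\poly(B)N$ samples give estimates with $|\hat q-q|\le(q+\zeta\Delta)/4$ for all of them. Then $\tilde q=\max(0,\frac45(\hat q-\zeta\Delta/4))$ satisfies $\tilde q\le q\le2\tilde q+\zeta\Delta$.

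In $\widetilde G$, use the corresponding values $\tilde q$ as weights between hubs, and give hub $i$ exactly $\lceil\tilde q/D\rceil$ leaves of weight $D$. This is a subgraph of $G^*$ with smaller weights, which proves the first inequality.

Let each leaf of $\widetilde G$ stand for at most two leaves of $G^*$ with the same hub and weight. For each $(i,D)$, the leaves left over have total weight at most $\zeta\Delta$. Given an $s$-small partition of $\widetilde G$, keep a leaf of $G^*$ with its hub if its representative stays with that hub, and make all other leaves singletons. This shows $\cut_{G^*}(2s)\le2\cut_{\widetilde G}(s)+\varphi\Delta/(32k)$. Integrate over $0\le s\le n/2$.
\end{proof}

\subsection{Correctness of \textsc{StarCost}}

We use the following subroutine, for an absolute constant $c\in(0,1/3]$. The input is a graph on $m$ nodes with node and edge weights. Suppose it has a cut of weight $b$ with at least a third of the node weight on each side. The output is a cut of weight $O(\alpha)b$ with at least a $c$ fraction on each side.

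Enumeration achieves $\alpha=1$ in time $2^{O(m)}$. For unit node weights, Arora, Rao and Vazirani \cite{ARV09} achieve $\alpha=\sqrt{\log m}$ in randomized polynomial time, starting from any constant balance. To handle node weights, replace a node of relative weight $\omega$ by $1+\lfloor Km\omega\rfloor$ copies, joined by edges too heavy to cut. For a large constant $K$, this changes the balance of every cut by $O(1/K)$.

\begin{lemma}\label{lem:solve}
Let $H$ be a star graph with $r$ hubs and at most $n$ leaves, given by the multiplicities of its $O(\log n)$ leaf weights at each hub. With probability $0.99$ we can compute $X$ with $\Psi(H)\le X\le O(\alpha)\Psi(H)$. The time is $\poly(r,\log n)$ for $\alpha=\sqrt{\log(2r)}$, and $2^{O(r)}\polylog n$ for $\alpha=1$.
\end{lemma}
\begin{proof}
Let $s_j=(1-c)^jn$. We refine the trivial partition in steps $j=0,1,\dots$, so that it is $s_j$-small before step $j$. A leaf that is separated from its hub is always made a singleton. Let $x_j$ be the weight newly cut in step $j$.

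Suppose $s=s_j\ge100$, and let $P$ be a part with more than $(1-c)s$ leaves. Sort the leaves of each hub in $P$ by decreasing weight. Contract them into consecutive chunks of $\lceil s/(100r)\rceil$ leaves, the last chunk possibly being smaller. This leaves $O(r)$ nodes. Weight each node by its number of leaves, and split $P$ with the subroutine. Both sides have at most $s_{j+1}$ leaves.

To bound the cost, restrict an optimal $(s/10)$-small partition of $H$ to $P$. Without increasing the weight cut inside $P$, we may assume that the leaves staying with a hub are its heaviest leaves in $P$. We may then extend them to whole chunks and make every other chunk a separate piece. Each piece now has at most $s/10+s/100$ leaves, less than a third of the size of $P$. So the pieces can be grouped into two sides, each with at least a third of the leaves. Summing over the parts $P$ gives $x_j\le O(\alpha)\cut_H(s_j/10)$.

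At the first $j$ with $s_j<100$, cut off all remaining leaves and stop. Here $x_j\le\Psi(H)$, because for $s<1$ every $s$-small partition cuts off all leaves.

Output $X=\sum_js_jx_j$. Our partitions show that $\cut_H(s)\le\sum_{j:s_j>s}x_j$ for all $s$, so $\Psi(H)\le X$. Since $s_j\cut_H(s_j/10)\le\frac{10}{c}\int_{s_{j+1}/10}^{s_j/10}\cut_H(s)\,ds$, we also have $X\le O(\alpha)\Psi(H)$. There are $O(r\log n)$ calls to the subroutine, and we repeat each to make failure unlikely.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemmas~\ref{lem:scales}, \ref{lem:star}, \ref{lem:sample} and~\ref{lem:solve},
\[\OPT\le8\Psi(G^*)\le32X+\varphi W/(4k)=\EST .\]
By Lemma~\ref{lem:star} and Markov's inequality, $\Psi(G^*)\le O(\Gamma)\OPT$ with probability at least $0.9$. In that case Lemma~\ref{lem:W} gives $\EST\le O(\alpha)\Psi(G^*)+8\,\OPT\le O(\alpha\Gamma)\OPT$.

The first three lines of Algorithm~\ref{alg:main} take expected time $\poly(B)\sqrt n$, and we abort if they take $100$ times this bound. The fourth line makes no queries and has $r=O(k^2\log k)$. The failure probabilities sum to less than $1/3$. \qed

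\section{Correctness of \textsc{PartitionOracle} (Proof of Theorem~\ref{thm:partition})}\label{sec:partition}

\subsection{Random walks and a polynomial filter}

For functions on $V$, let $\langle u,v\rangle=\sum_xd_xu(x)v(x)$, $\|u\|^2=\langle u,u\rangle$ and $\|u\|_1=\sum_xd_x|u(x)|$. For ordinary vectors we write $v\cdot w$ and $|v|$.

Let $M$ be the transition matrix of the lazy random walk. It is self-adjoint for this inner product, has spectrum in $[0,1]$, and does not increase any of the norms $\|\cdot\|_1$, $\|\cdot\|$, $\|\cdot\|_\infty$. Define
\[\cE(u)=\sum_{xy\in E}(u(x)-u(y))^2=2\langle u,(I-M)u\rangle\le2\|u\|^2 .\]
We have $\cE(\one_S)=\partial S=\|M\one_S-\one_S\|_1$, and hence
\begin{equation}\label{eq:leak}
\|M^j\one_S-\one_S\|_1\le j\,\partial S .
\end{equation}
Let $\bar u$ be obtained from $u$ by taking degree-weighted averages on each cluster. Cheeger's inequality, applied within each cluster, gives
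\begin{equation}\label{eq:poincare}
\|u-\bar u\|^2\le(2/\varphi^2)\,\cE(u).
\end{equation}
Let $k'\le k$ be the number of clusters, and let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $I-M$. By \eqref{eq:poincare}, $\lambda_{k'+1}\ge\varphi^2/4$. If all outer conductances are at most $\e$, then $\cE(u)\le2\e\|u\|^2$ for every $u$ that is constant on clusters, so $\lambda_{k'}\le\e$.

Set $\tau=\lfloor1/(8\theta\varphi^2)\rfloor$. Let $J$ be the least even integer with $\tau J\ge4\ln n/\varphi^2$ and $2^J\ge8\tau$, and let $t=\tau J/2$. Then $J=O(\theta\log n+\log(2\tau))$, so $t$ and $9^J$ are $\poly(B)$. Moreover,
\begin{equation}\label{eq:trace}
\tr M^{2t}\le k+n(1-\varphi^2/4)^{2t}\le2k .
\end{equation}
Our filter is the polynomial
\[p(y)=\Pr[\mathrm{Bin}(2J,y)\ge J]=y^Jq(y),\qquad q(y)=\sum_{j=J}^{2J}\binom{2J}{j}y^{j-J}(1-y)^{2J-j}.\]
Note that $\deg q\le J$ and $q(1)=1$, and that the absolute values of the coefficients of $q$ sum to at most $9^J$. The smoothed indicator of $S$ is
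\[F_S=p(M^\tau)\one_S=M^{2t}q(M^\tau)\one_S .\]

\begin{lemma}\label{lem:filter}
$\cE(F_S)\le\partial S$ and $\|F_S-\one_S\|^2\le2\Gamma\,\partial S$.
\end{lemma}
\begin{proof}
The first claim holds since $0\le p\le1$ on $[0,1]$. Let $e_i=1-p((1-\lambda_i)^\tau)$. As $\langle\one_S,(I-M)\one_S\rangle=\partial S/2$, it is enough to show $e_i^2\le4\Gamma\lambda_i$.

The number $e_i$ is the probability of more than $J$ failures in $2J$ trials, each failing with probability at most $\tau\lambda_i$. Markov's inequality gives $e_i^2\le e_i\le2\tau\lambda_i$, which suffices if $\Gamma=1/(\theta\varphi^2)$. Otherwise $\lambda_i\le1/(8\tau)$ for $i\le k'$, and a union bound gives $e_i\le(4\tau\lambda_i)^J\le8\tau2^{-J}\lambda_i\le\lambda_i$. For $i>k'$ we have $e_i\le1\le4\lambda_i/\varphi^2$.
\end{proof}

The next theorem is proved in Appendix~\ref{sec:features}.

\begin{theorem}[\textsc{FeatureOracle}]\label{thm:features}
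Let $1/\poly(B)\le\xi\le1$. There are $B_1=\poly(B)$, a cheap oracle for a map $\Phi$ from $V$ to a Euclidean space of dimension at most $B_1$, and an event $\cG_0$ of probability at least $0.99$, as follows. We always have $|\Phi(y)|\le B_1$. For every $S\subseteq V$ there is a random vector $w$ with $|w|\le B_1$ and
\[\E\big[\one_{\cG_0}\|w\cdot\Phi-F_S\|^2\big]\le\xi(\partial S+\Delta).\]
\end{theorem}

We fix $\Phi$, padded with zeros to dimension at least $k$. All samples below are fresh.

\subsection{Reducing to $k$ dimensions}

Let $\rho=\xi\Delta/B_1^2$. Define positive definite matrices $P$ and $P'$ by
\[w^TPw=\rho|w|^2+\cE(w\cdot\Phi),\qquad w^TP'w=\rho|w|^2+\|w\cdot\Phi\|^2 .\]

\begin{lemma}\label{lem:reduce}
From $\poly(B)N$ stationary evaluations of $\Phi$ we can compute a linear image $f:V\to\R^k$ of $\Phi$ with $|f(y)|^2\le B_1^2/\rho$, such that with probability $0.99$:
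\begin{enumerate}
\item[(a)] $\sum_yd_y(f(y)-\bar f(y))(f(y)-\bar f(y))^T\preceq I$;
\item[(b)] for every $w$ there is $v\in\R^k$ with $|v|^2+\|v\cdot f-w\cdot\Phi\|^2\le40\varphi^{-2}\,w^TPw$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ be stationary and let $y$ be a uniform neighbor of $x$. The random matrices
\[\rho I+\tfrac12\vol(V)(\Phi(x)-\Phi(y))(\Phi(x)-\Phi(y))^T\quad\text{and}\quad\rho I+\vol(V)\Phi(x)\Phi(x)^T\]
have means $P$ and $P'$. Each is at most $1+2\vol(V)B_1^2/\rho=\poly(B)N$ times its mean in the semidefinite order. By the matrix Chernoff bound \cite{Tro12}, the averages of $\poly(B)N$ samples satisfy $P/2\preceq\hat P\preceq2P$ and $P'/2\preceq\hat P'\preceq2P'$ with probability $0.99$.

Let $w_1,w_2,\dots$ be a $\hat P$-orthonormal basis with $\hat P'w_i=\sigma_i\hat Pw_i$ and $\sigma_1\ge\sigma_2\ge\cdots$. Consider the vectors $w$ for which $w\cdot\Phi$ has mean zero on every cluster. They form a subspace of codimension at most $k$, on which $w^TP'w\le2\varphi^{-2}w^TPw$ by \eqref{eq:poincare}. Hence $\sigma_i\le8/\varphi^2$ for all $i>k$.

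Define $f=\frac\varphi2(w_i\cdot\Phi)_{i\le k}$. Then $|f(y)|^2\le\Phi(y)^T\hat P^{-1}\Phi(y)\le B_1^2/\rho$. Also $\cE(v\cdot f)\le\frac{\varphi^2}2|v|^2$ for all $v$, so \eqref{eq:poincare} gives (a).

For (b), write $w=\sum_i\gamma_iw_i$, so that $\sum_i\gamma_i^2\le2w^TPw$. Take $v=\frac2\varphi(\gamma_i)_{i\le k}$. Then $|v|^2\le8\varphi^{-2}w^TPw$, and $\|v\cdot f-w\cdot\Phi\|^2\le2\sum_{i>k}\sigma_i\gamma_i^2\le32\varphi^{-2}w^TPw$.
\end{proof}

\subsection{Clustering with small variance in every direction}

For a map $c:V\to\R^k$, let $\Sigma(c)=\sum_yd_y(f(y)-c(y))(f(y)-c(y))^T$.

\begin{lemma}\label{lem:mix}
Assume Lemma~\ref{lem:reduce}(a), and let $T=\lceil k\ln k\rceil$. From $\poly(B)N$ stationary evaluations of $f$ we can compute maps $c_1,\dots,c_T$ such that $\frac1T\sum_j\Sigma(c_j)\preceq200I$ with probability $0.98$. Each $c_j(y)$ is the nearest neighbor of $f(y)$, in a stored norm, among $O(k)$ stored points.
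\end{lemma}
\begin{proof}
\textbf{One round.} Let $X\succeq0$ have trace one, and use the squared norm $v^T(X+I/k)v$. We run adaptive sampling \cite{AV07,ADK09}, starting with the single point $0$. Let $\cost_i$ be the degree-weighted sum, over $y\in C_i$, of the squared distance from $f(y)$ to the nearest stored point. Let $\cost_i^*$ be the same sum with distances measured to the mean of $f$ on $C_i$. By (a), $\sum_i\cost_i^*\le2$.

One step stores $f(y)$ for a vertex $y$ drawn with probability proportional to its contribution to $\sum_i\cost_i$. We implement it by rejection sampling from $\lceil\vol(V)B_1^2/\rho\rceil=\poly(B)N$ stationary vertices, and skip the step if all are rejected. Squared distances are at most $8B_1^2/\rho$. So while $\sum_i\cost_i>64$, some vertex is accepted with probability at least $1/2$.

Call $C_i$ \emph{settled} if $\cost_i\le16\cost_i^*$. While the total cost exceeds $64$, the accepted vertex lies in an unsettled cluster with probability at least $1/2$. Arthur and Vassilvitskii \cite{AV07} show that, conditioned on the new point coming from a given set, the expected new cost of that set is at most $8$ times its cost about its mean. So that cluster becomes settled with probability at least $1/2$. Settled clusters stay settled. By a Chernoff bound, $O(k)$ steps bring the total cost to at most $64$, except with probability $1/(100T)$.

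The nearest point map $c$ then satisfies $\tr(X\Sigma(c))\le64$ and $\tr\Sigma(c)\le64k$. Let $\hat\Sigma\succeq0$ be the empirical estimate of $\Sigma(c)$ from $m$ stationary vertices. Its expected squared Frobenius error is at most $4\vol(V)(B_1^2/\rho)\tr\Sigma(c)/m$. With $m=\poly(B)N$, the error is at most $1$ except with probability $1/(100T)$. In that case $\hat\Sigma\preceq65kI$ and $\tr(X\hat\Sigma)\le65$.

\textbf{Mixing the rounds.} We use matrix multiplicative weights \cite{AK07}. In round $j$, let $Y_j=\sum_{i<j}\hat\Sigma_i/(65k)$ and $X=e^{Y_j}/\tr e^{Y_j}$. The Golden--Thompson inequality, together with $e^A\preceq I+2A$ for $0\preceq A\preceq I$, gives $\tr e^{Y_{j+1}}\le(1+2/k)\tr e^{Y_j}$. So the largest eigenvalue of $Y_{T+1}$ is at most $\ln k+2T/k\le3T/k$. Hence $\frac1T\sum_j\hat\Sigma_j\preceq195I$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:partition}}

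Each vertex $y$ privately draws a uniform $j(y)\in[T]$. Put $c(y)=c_{j(y)}(y)$, and let the class of $y$ be the pair $(j(y),c(y))$. There are $O(k^2\log k)$ classes, and the oracle is cheap. Let $\cG$ be the event that $\cG_0$ holds and Lemmas~\ref{lem:reduce} and~\ref{lem:mix} succeed.

Given $S$, take $w$ from Theorem~\ref{thm:features} and $v$ from Lemma~\ref{lem:reduce}(b). The set $\widehat S=\{y:v\cdot c(y)\ge1/2\}$ is a union of classes, and
\[\vol(S\triangle\widehat S)\le4\|v\cdot c-\one_S\|^2\le16\big(\|v\cdot(c-f)\|^2+\|v\cdot f-w\cdot\Phi\|^2+\|w\cdot\Phi-F_S\|^2+\|F_S-\one_S\|^2\big).\]
On $\cG$, the first term has expectation at most $200|v|^2$ over the choices $j(y)$. So the first two terms contribute $O(\varphi^{-2})\,w^TPw$. By Lemma~\ref{lem:filter},
\[w^TPw\le\xi\Delta+2\,\partial S+4\|w\cdot\Phi-F_S\|^2 .\]
Now take expectations and apply Theorem~\ref{thm:features} and Lemma~\ref{lem:filter}. Since $\Gamma\ge\varphi^{-2}$, the total is $O(\Gamma)(\partial S+\xi\Delta)$. \qed

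\section{Correctness of \textsc{FeatureOracle} (Proof of Theorem~\ref{thm:features})}\label{sec:features}

We use two independent copies of the following oracle, which is constructed in Appendix~\ref{sec:kernel}.

\begin{theorem}[\textsc{KernelOracle}]\label{thm:kernel}
Let $1/\poly(B)\le\delta\le1$. There are $L=\poly(B)$, a random list $Z$ of centers $a$, each located at a vertex $z_a$, and a cheap oracle for a map $\kappa:V\to\R_{\ge0}^Z$, with these properties.
\begin{enumerate}
\item[(K1)] Always $|Z|\le L$, and $\sum_a\kappa_a(y)\le L$ for all $y$.
\item[(K2)] For all $g\ge0$ and all $y$, $\E\sum_ag(z_a)\kappa_a(y)\le L\cdot(M^{2t}g)(y)$.
\item[(K3)] There are random $\beta_a\in[0,L]$ such that the linear map $\widetilde Mg=\sum_a\beta_ag(z_a)\kappa_a$ satisfies
\[\E\|\widetilde Mg-M^{2t}g\|^2\le\delta\big(\|g\|^2+\Delta\|g\|_\infty^2\big)\quad\text{for every fixed }g.\]
\end{enumerate}
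\end{theorem}

The $\beta_a$ appear only in the analysis.

\subsection{A crude approximation by tags}

Run the first copy with $\delta=1/(6400k^3)$. Call $y$ \emph{anchored} if $\kappa_a(y)\ge1/(4L^2)$ for some $a$, and call the first such $a$ its \emph{anchor}. Let $U$ be the set of vertices that are not anchored. Define $\cG_0$ to be the event that, for every cluster,
\[\|\widetilde M\one_{C_i}-M^{2t}\one_{C_i}\|^2\le100k\delta(\vol(C_i)+\Delta).\]
By (K3) and Markov's inequality, it has probability at least $0.99$. Put $\Lambda=18t/\varphi$ and $\ell=2\lceil4\Lambda^2\ln\vol(V)\rceil$.

\begin{lemma}\label{lem:escape}
On $\cG_0$ we have $\sum_yd_y\Pr[\text{the $\ell$-step walk from $y$ stays in $U$}]\le3\Delta$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:iso}
\vol(Y)\le\Lambda\,\partial Y+\Delta\qquad\text{for every }Y\subseteq U.
\end{equation}
Let $X$ be the union of the clusters that have more than half of their volume in $Y$. Then
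\begin{equation}\label{eq:round}
\vol(X\triangle Y)\le\partial Y/\varphi,\qquad\partial X\le2\,\partial Y/\varphi,\qquad\vol(X)\le2\vol(Y).
\end{equation}
On $\cG_0$, the Cauchy--Schwarz inequality gives
\[\|\widetilde M\one_X-M^{2t}\one_X\|^2\le100k^2\delta(\vol(X)+k\Delta)\le(\vol(X)+\Delta)/64 .\]
On $U$ we have $\widetilde M\one_X\le1/4$. So the vertices of $U$ with $M^{2t}\one_X\ge1/2$ have volume at most $(\vol(X)+\Delta)/4$. By \eqref{eq:leak}, the vertices of $X$ with $M^{2t}\one_X<1/2$ have volume at most $4t\,\partial X$. Therefore
\[\vol(Y)\le\partial Y/\varphi+8t\,\partial Y/\varphi+\vol(Y)/2+\Delta/4,\]
which implies \eqref{eq:iso}.

Let $u:V\to[0,1]$ be supported on $U$. As in the proof of Cheeger's inequality, apply \eqref{eq:iso} to the level sets of $u^2$ and integrate:
\[\|u\|^2\le\Lambda\sum_{xy\in E}|u(x)^2-u(y)^2|+\Delta\le\Lambda\sqrt{2\cE(u)}\,\|u\|+\Delta .\]
Hence $\|u\|^2\le2\Lambda^2\cE(u)+2\Delta$. Let $M_U$ be the restriction of $M$ to $U\times U$, and let $u_j=M_U^j\one_U$. Then
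\[\|u_{j+1}\|^2\le\langle u_j,Mu_j\rangle=\|u_j\|^2-\cE(u_j)/2\le\|u_j\|^2-\frac{\|u_j\|^2-2\Delta}{4\Lambda^2}.\]
So $\|u_{\ell/2}\|^2\le2\Delta+1\le3\Delta$. The sum in the lemma equals $\langle\one_U,M_U^\ell\one_U\rangle=\|u_{\ell/2}\|^2$.
\end{proof}

The \emph{tag} of an $\ell$-step walk is the anchor of the first anchored vertex that it visits, if there is one. Let $b_S(y)$ be the probability, for the given $\kappa$, that the walk from $y$ has a tag $a$ with $z_a\in S$.

\begin{lemma}\label{lem:crude}
$\E[\one_{\cG_0}\|b_S-\one_S\|_1]\le B_0(\partial S+\Delta)$, where $B_0=\poly(B)$ does not depend on $S$.
\end{lemma}
\begin{proof}
Call an anchored vertex \emph{wrong} if $S$ separates it from the location of its anchor. Apply Markov's inequality and (K2), with $g=\one_{V\setminus S}$ at vertices of $S$ and $g=\one_S$ elsewhere. The wrong vertices have expected volume at most $4L^3\|M^{2t}\one_S-\one_S\|_1\le8tL^3\partial S$.

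The quantity $|b_S(y)-\one_S(y)|$ is at most the probability that the walk from $y$ stays in $U$, crosses the cut, or visits a wrong vertex. Sum these three probabilities with weights $d_y$. The first sum is at most $3\Delta$ on $\cG_0$. By stationarity, the second is at most $\ell\,\partial S$, and the third is at most $\ell+1$ times the volume of the wrong vertices.
\end{proof}

\subsection{Correcting the remainder}

The map $\Phi$ has two blocks. For the first block, the vertex $y$ runs $R$ independent trials. A trial walks $2t$ steps from $y$, and then records the tag of an $\ell$-step walk from the vertex reached. For each center $a$ of the first copy, $\Phi_a(y)$ is the fraction of trials with tag $a$. The second block is an independent copy $\kappa'$ of the kernel oracle, with parameter $\delta'$. If $y$ is stationary, so is each vertex on its walks. Hence $\Phi$ is cheap as long as $R$ and $1/\delta'$ are $\poly(B)$.

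Fix $S$ and condition on the first copy. Let $G_S=M^{2t}b_S$. The sum $\widehat G_S(y)=\sum_{a:z_a\in S}\Phi_a(y)$ has mean $G_S(y)$. Its variance is $G_S(y)(1-G_S(y))/R\le|G_S(y)-\one_S(y)|/R$. By \eqref{eq:leak},
\begin{equation}\label{eq:block1}
\E\|\widehat G_S-G_S\|^2\le\big(\|b_S-\one_S\|_1+2t\,\partial S\big)/R .
\end{equation}
The remainder is $F_S-G_S=M^{2t}g$, where $g=q(M^\tau)\one_S-b_S$. Using $q(1)=1$, the bound on the coefficients of $q$, and \eqref{eq:leak},
\[\|g\|_\infty\le9^J+1,\qquad\|g\|_1\le9^J\cdot2t\,\partial S+\|b_S-\one_S\|_1 .\]
The function $g$ is independent of the second copy, and $\|g\|^2\le\|g\|_1\|g\|_\infty$. So (K3) gives
\begin{equation}\label{eq:block2}
\E\|\widetilde M'g-M^{2t}g\|^2\le\delta'\big(\|g\|_1\|g\|_\infty+\Delta\|g\|_\infty^2\big).
\end{equation}
Take $w_a=\one_S(z_a)$ on the first block and $w_a=\beta'_ag(z_a)$ on the second. Then $w\cdot\Phi=\widehat G_S+\widetilde M'g$.

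Multiply \eqref{eq:block1} and \eqref{eq:block2} by $\one_{\cG_0}$, average over the first copy, and use Lemma~\ref{lem:crude}:
\[\E\big[\one_{\cG_0}\|w\cdot\Phi-F_S\|^2\big]\le B_2\,(1/R+\delta')(\partial S+\Delta).\]
Here $B_2=\poly(B)$ does not depend on $R$ or $\delta'$. Choose $R=\lceil2B_2/\xi\rceil$ and $\delta'=1/R$. By (K1), the dimension, $|\Phi(y)|$ and $|w|$ are all $\poly(B)$. \qed

\section{Correctness of \textsc{KernelOracle} (Proof of Theorem~\ref{thm:kernel})}\label{sec:kernel}

We write $M^{2t}=\sum_DM^t\one_{V_D}M^t$, where $\one_{V_D}$ acts by multiplication, and treat each degree class separately. For a fixed $D$ define
\[\psi_y(x)=\frac{M^t(y,x)}{d_x}\one_{V_D}(x),\qquad\mu(y)=\|\psi_y\|_1=(M^t\one_{V_D})(y).\]
By reversibility and \eqref{eq:trace},
\begin{equation}\label{eq:psi}
(M^t\one_{V_D}M^tg)(y)=\sum_zd_zg(z)\langle\psi_y,\psi_z\rangle,\qquad\sum_zd_z\|\psi_z\|^2\le\tr M^{2t}\le2k .
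\end{equation}
An \emph{$R$-walk estimate} of $\psi_y$ is the average of $\one_x\one_{V_D}(x)/d_x$ over the endpoints $x$ of $R$ independent $t$-step walks from $y$. It is unbiased.

We sample a center $z$ with probability roughly proportional to $d_z\|\psi_z\|^2$, in the spirit of leverage score sampling \cite{AM15}. Let $\eta=\delta/(Kk\log^2n)$ for a large constant $K$. A \emph{level} is a pair $(D,\sigma)$, where $\sigma$ is a power of two in $[\eta^2/(4m_D),\,1/(\eta\Delta)]$. By \eqref{eq:scale}, the number of levels is at most $L_0=O(\log^2(n/\eta))$. Put
\[R'=\lceil\sqrt n/\eta^2\rceil,\qquad R_D=\big\lceil\eta^{-1}\sqrt{W/(nD)}\,\big\rceil,\qquad b=\lceil1/\eta\rceil .\]

\begin{algorithm}[H]
\caption{\textsc{KernelOracle}$(G,\delta)$}
\begin{algorithmic}[1]
\STATE \textbf{Preprocessing.} For each level $(D,\sigma)$:
\STATE \quad Draw a Poisson number, with mean $\sigma\vol(V)/\eta^2$, of stationary candidates $z$.
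\STATE \quad Run one $t$-step walk from each candidate. Discard the candidate unless the walk ends in $V_D$.
\STATE \quad Form two independent $\lceil20/\sqrt{\sigma D}\rceil$-walk estimates of $\psi_z$. If their inner product is at least $\sigma$, the candidate becomes a center $a$ with $z_a=z$ and $\sigma_a=\sigma$.
\STATE If there are more than $2kL_0/\eta^3$ centers, discard all of them.\label{ln:guard1}
\STATE For each center $a$, store a fresh $R'$-walk estimate $\hat\psi_a$ of $\psi_{z_a}$.
\STATE \textbf{Evaluation at $y$.} For each $D$:
\STATE \quad Run $b$ walks of length $t$ from $y$. Let $\chi(y)=1$ if one of them ends in $V_D$, and $\chi(y)=0$ otherwise.
\STATE \quad If $\chi(y)=1$, form a fresh $R_D$-walk estimate $\hat\psi_y$.
\STATE \quad For each center $a$ of class $D$, set $\kappa_a(y)=\chi(y)\,(\eta^2/\sigma_a)\langle\hat\psi_y,\hat\psi_a\rangle$.
\STATE If $\sum_a\kappa_a(y)>L_0/\eta$, set $\kappa(y)=0$.\label{ln:guard2}
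\end{algorithmic}
\end{algorithm}

At each level, the numbers of candidates at the vertices $z$ are independent Poisson variables with means $\sigma d_z/\eta^2$.

\subsection{Running time and properties (K1) and (K2)}

In expectation a level has at most $N/\eta^3$ candidates, and at most $\sigma m_D/\eta^2$ of them survive the first walk. We have $\sigma m_D\le2\sqrt n/\eta$ and $\sigma m_D/\sqrt{\sigma D}=2\sqrt{\sigma W}\le2\sqrt{n/\eta}$. So preprocessing takes expected time $\poly(B)\sqrt n$.

For a stationary $y$ we have $\Pr[\chi(y)=1]\le b\,m_D/\vol(V)$. Since $W\ge nD$, we also have $m_DR_D\le4W/(\eta\sqrt n)=4\Delta\sqrt n/\eta$. So an evaluation uses $\poly(B)\sqrt n/N$ walks in expectation. Each endpoint is looked up in $\poly(B)$ stored tables. Hence the oracle is cheap.

Lines~\ref{ln:guard1} and~\ref{ln:guard2} enforce (K1). Let us first ignore them. By \eqref{eq:psi}, for $g\ge0$ each level contributes at most
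\[\sum_z\frac{\sigma d_z}{\eta^2}\cdot\frac{\eta^2}{\sigma}\,g(z)\langle\psi_y,\psi_z\rangle\le(M^{2t}g)(y)\]
to $\E\sum_ag(z_a)\kappa_a(y)$. This gives (K2), since the two lines only decrease $\kappa$.

By Markov's inequality, a candidate $z$ becomes a center with probability at most $\|\psi_z\|^2/\sigma$. So a level has at most $2k/\eta^2$ centers in expectation, and line~\ref{ln:guard1} is triggered with probability at most $\eta$. Taking $g=1$ above shows the same for line~\ref{ln:guard2} at any fixed $y$. When either line is triggered, the squared error at $y$ in (K3) is $(M^{2t}g)(y)^2$. Thus the two lines add at most $2\eta\|g\|^2$ to the expected error, and we ignore them from now on.

\subsection{Property (K3)}

Fix $D$. Call $z$ \emph{good} if $\mu(z)\ge\eta$ and $\|\psi_z\|^2\le1/(\eta\Delta)$, and \emph{bad} otherwise. For good $z$, the Cauchy--Schwarz inequality gives $\|\psi_z\|^2\ge\eta^2/m_D$. So there is a level $(D,\sigma_z)$ with $2\sigma_z\le\|\psi_z\|^2<4\sigma_z$.

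\begin{lemma}
A candidate at a good vertex $z$, at level $(D,\sigma_z)$, becomes a center with probability $\pi_z\ge\eta/2$.
\end{lemma}
\begin{proof}
It survives the first walk with probability $\mu(z)\ge\eta$. The inner product of two independent $R$-walk estimates has mean $\|\psi_z\|^2$ and variance at most
\[\frac1{R^2}\sum_x\psi_z(x)^2+\frac2R\sum_xd_x\psi_z(x)^3\le\frac{\|\psi_z\|^2}{R^2D}+\frac{2\|\psi_z\|^3}{R\sqrt D}.\]
Here we used $\|\psi_z\|_\infty\le\|\psi_z\|/\sqrt D$. Since $R\sqrt D\,\|\psi_z\|\ge20\sqrt2$, the variance is at most $\|\psi_z\|^4/8$. By Chebyshev's inequality, the test is passed with probability at least $1/2$.
\end{proof}

Set $\beta_a=1/\pi_z$ if $a$ is located at a good vertex $z$ and has level $(D,\sigma_z)$. Set $\beta_a=0$ for the other centers of class $D$. The number of centers at $z$ with $\beta_a\ne0$ is Poisson with mean $d_z\nu_z$, where $\nu_z=\sigma_z\pi_z/\eta^2$. We have
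\begin{equation}\label{eq:nu}
\nu_z\ge\|\psi_z\|^2/(8\eta)\ge\eta/(8m_D).
\end{equation}
Summing over the centers of class $D$ with $\beta_a\ne0$, define
\[h=\sum_a\frac{g(z_a)}{\nu_{z_a}}\hat\psi_a,\qquad\bar h=\E h=\one_{V_D}M^t(g\one_{\rm good}),\qquad Y(y)=\langle\hat\psi_y,h\rangle .\]
Class $D$ contributes $\chi Y$ to $\widetilde Mg$, and its error is
\[\chi Y-M^t\one_{V_D}M^tg=\chi(Y-M^th)+\chi M^t(h-\bar h)-(1-\chi)M^t\bar h-M^t\one_{V_D}M^t(g\one_{\rm bad}).\]
We bound these four terms in order. Note that $\|\bar h\|\le\|g\|$. For any linear map $A$, the variance formula for Poisson sums gives
\begin{equation}\label{eq:poisson}
\E\|A(h-\bar h)\|^2=\sum_{z\text{ good}}\frac{d_zg(z)^2}{\nu_z}\,\E\|A\hat\psi\|^2,
\end{equation}
where $\hat\psi$ is an $R'$-walk estimate of $\psi_z$.

\paragraph{Walks from the query vertex.} The value $Y(y)$ is the average of $h$ at $R_D$ endpoints. Given $h$, it has mean $(M^th)(y)$ and variance at most $(M^th^2)(y)/R_D$. We have $\E\|\hat\psi\|^2\le\|\psi_z\|^2+1/(R'D)$. By \eqref{eq:nu} and \eqref{eq:poisson} with $A=I$,
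\[\E\|Y-M^th\|^2\le\frac{\E\|h\|^2}{R_D}\le\frac{\|g\|^2}{R_D}\Big(1+8\eta+\frac{8m_D}{\eta R'D}\Big)=O(\eta)\|g\|^2 .\]
The last step uses $R_D\ge1/\eta$ and $m_D/(R'D)\le2\eta^2\sqrt{W/(nD)}\le2\eta^3R_D$.

\paragraph{The centers and their walks.} Since $\|M^t\one_x/d_x\|^2=M^{2t}(x,x)/d_x$,
\[\E\|M^t\hat\psi\|^2\le\|\psi_z\|^2+\frac1{R'}\sum_xM^t(z,x)\frac{M^{2t}(x,x)}{d_x}.\]
Use \eqref{eq:nu}, \eqref{eq:poisson} with $A=M^t$, the identity $\sum_zd_zM^t(z,x)=d_x$, and $m_D\le2\Delta\sqrt n$:
\[\E\|M^t(h-\bar h)\|^2\le8\eta\|g\|^2+\frac{8m_D}{\eta R'}\|g\|_\infty^2\tr M^{2t}\le8\eta\|g\|^2+32k\eta\Delta\|g\|_\infty^2 .\]

\paragraph{Skipped evaluations.} As $\bar h$ is supported on $V_D$, we have $(M^t\bar h)(y)^2\le\mu(y)(M^t\bar h^2)(y)$. Also $\mu(1-\mu)^b\le1/b\le\eta$. Hence
\[\E\|(1-\chi)M^t\bar h\|^2=\sum_yd_y(1-\mu(y))^b(M^t\bar h)(y)^2\le\eta\|g\|^2 .\]

\paragraph{Bad vertices.} Let $g'$ be the restriction of $g$ to $\{z:\mu(z)<\eta\}$. By Jensen's inequality and reversibility,
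\[\|\one_{V_D}M^tg'\|^2\le\sum_zd_zg'(z)^2\mu(z)\le\eta\|g\|^2 .\]
By \eqref{eq:psi}, the other bad vertices have volume at most $2k\eta\Delta$. So the fourth term has squared norm at most $2\eta\|g\|^2+4k\eta\Delta\|g\|_\infty^2$.

\medskip
Each class therefore has expected squared error $O(k\eta)(\|g\|^2+\Delta\|g\|_\infty^2)$. Summing the errors of the $O(\log n)$ classes multiplies this bound by $O(\log^2n)$. The choice of $\eta$ gives (K3), and we may take $L=2kL_0/\eta^3$. \qed

\section{Lower bound on the number of queries (Proof of Theorem~\ref{thm:lower})}\label{sec:lower}

\subsection{The hard instances}

Let $d=12$ and $n_0=n/k$, and fix a noise rate $\nu\in[1/k,\,d^{-2}]$. The base graph $H$ is the union of $d$ independent uniform perfect matchings on $[n_0]$, colored $1,\dots,d$. With probability $1-o(1)$ its second adjacency eigenvalue is at most $2\sqrt{d-1}+1$ \cite{Fri08}. Then every set $S$ of at most $n_0/2$ vertices has at least $2|S|$ outgoing edges.

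Each base vertex independently chooses at most one color, each color with probability $\sqrt\nu$. An edge is \emph{noisy} if both endpoints chose its color, and \emph{clean} otherwise. So the noisy edges form a matching, each edge is noisy with probability $\nu$, and vertex-disjoint edges are noisy independently.

Draw independent uniform values $X(u)\in\mathbb Z_k$. Orient the base edges arbitrarily, and give $uv$ the \emph{shift} $Y(uv)=X(v)-X(u)+Z(uv)$. Here $Z(uv)$ is zero for clean edges, and independent and uniform for noisy ones. The graph $G_\nu$ has vertex set $[n_0]\times\mathbb Z_k$. It joins $(u,a)$ to $(v,a+Y(uv))$ for every base edge $uv$ and every $a$. Neighbors are ordered by color. The clusters are $C_i=\{(u,X(u)+i):u\in[n_0]\}$.

\begin{lemma}\label{lem:hard}
With probability $1-o(1)$, the sets $C_i$ show that $G_\nu$ is $(k,1/d,2\nu)$-clusterable. Moreover, $\partial S\ge\nu|S|/8$ whenever $|S|\le n/2$, and $\nu n^2/32\le\OPT\le2d\nu n^2$.
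\end{lemma}
\begin{proof}
Each cluster contains a copy of $H$ minus a matching, so its inner conductance is at least $1/d$. By Chebyshev's inequality, $|E(C_i,C_j)|=(1+o(1))\nu dn_0/k$ for all $i\ne j$. This bounds the outer conductance. Splitting $V$ into the clusters first gives $\OPT\le\nu dn\cdot n+dn\cdot n/k\le2d\nu n^2$.

Given $S$, let $S'$ be the union of the clusters that lie mostly in $S$. As in \eqref{eq:round}, $|S\triangle S'|\le\partial S$ and $\partial S'\le2d\,\partial S$. If $|S\triangle S'|\ge|S|/4$ we are done. Otherwise $\frac34|S|\le|S'|\le\frac58n$, and
\[\partial S'=(1+o(1))\,\nu d\,|S'|(n-|S'|)/n\ge\nu d|S|/4 .\]
In both cases $\partial S\ge\nu|S|/8$. Hence $\cut_{G_\nu}(s)\ge\nu n/16$ for $s\le n/2$, and Lemma~\ref{lem:scales} gives the lower bound on $\OPT$.
\end{proof}

\subsection{The noise rate is invisible}

We strengthen the oracle. A query $(u,j)$ reveals the base edge of color $j$ at $u$ and its shift. A seed reveals a uniform base vertex $u$ and $X(u)$. This suffices to simulate neighbor queries and labeled seeds in $G_\nu$.

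In the \emph{ideal experiment}, $H$, the color choices and the seed positions are drawn as before. However, the shifts and the values at distinct seeds are independent and uniform. The answers in this experiment do not depend on $\nu$ or on the color choices.

\begin{lemma}\label{lem:hide}
Let $\gamma=\nu/(100\ln d)$. Consider an algorithm with $s\le n^{1/3}$ seeds and at most $Q=n^{1/2+\gamma}$ queries. The joint laws of $H$ and the transcript, in the real and ideal experiments, have total variation distance $o(1)$.
\end{lemma}
\begin{proof}
We may assume that the algorithm is deterministic and never asks for an edge that it already knows. Call a transcript \emph{bad} if its clean edges contain a cycle or a path between two distinct seeds.

Condition on $H$, the color choices and the seed positions, and consider a transcript that is not bad. The homomorphism from $(X,Z)$ to its shifts and seed values is surjective. Indeed, one can solve for $X$ along the clean forest, and then choose $Z$ on the noisy edges. So this transcript has the same probability in both experiments. It remains to bound the probability of a bad transcript in the ideal experiment.

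Given the past, the answer $v$ to a query $(u,j)$ is uniform on a set of at least $n_0/2$ vertices. Call the query a \emph{collision} if $v$ is a seed or an endpoint of an earlier edge. There are at most $3Q$ such vertices, so the expected number of collisions is at most $6Q^2/n_0=O(n^{2\gamma})$. The other revealed edges form a forest with at most one seed in each tree.

Fix a query $(u,j)$ and its past, and let $K$ be the number of earlier collisions. Call $u$, the seeds and the endpoints of earlier collisions \emph{special}. If the transcript first becomes bad at this query, then $v$ is joined to $u$ or to a seed by a clean path of earlier edges. Follow this path from $v$ to its first special vertex. This initial segment, which may have length zero, lies in the forest.

Let $\ell=\lceil\ln n/(10\ln d)\rceil$. At most $(s+2K+1)d^{\ell+1}$ vertices are within forest distance $\ell$ of a special vertex. Any other vertex of the forest has at most $2K+2$ special vertices in its tree. The path to each of them contains at least $\ell/2$ vertex-disjoint edges. The color choices are independent of the transcript, so this path is clean with probability at most $e^{-\nu\ell/2}\le n^{-5\gamma}$. Thus the transcript first becomes bad at this query with conditional probability at most
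\[\frac2{n_0}\Big((s+2K+1)d^{\ell+1}+3Q(2K+2)n^{-5\gamma}\Big).\]
Take expectations and sum over the $Q$ queries. Since $d^{\ell+1}=O(n^{1/10})$ and $k$ is fixed, the total is $O(n^{\gamma-1/15}+n^{-\gamma})=o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

The base graph is simple with probability bounded away from zero. So Lemmas~\ref{lem:hard} and~\ref{lem:hide} remain true after conditioning on this event, and then $G_\nu$ is simple. For $\nu_1<\nu_2$, Lemma~\ref{lem:hide} shows that $G_{\nu_1}$ and $G_{\nu_2}$ cannot be distinguished with constant advantage using $n^{1/2+\nu_1/(100\ln d)}$ queries and $n^{1/3}$ seeds. By Lemma~\ref{lem:hard}, their costs differ by a factor of at least $\nu_2/(64d\nu_1)$. Let $\varphi_0=1/(8d^3)$, and let $c$ be sufficiently small.

For (i), take $\nu_2=\e/2$ and $\nu_1=\e/(200dC)$. Both graphs are $(k,\varphi_0,\e)$-clusterable with $k$ equal clusters, and their costs differ by a factor greater than $C$.

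For (ii), take $\nu_2=d^{-2}$ and $\nu_1=\e/2$. By Lemma~\ref{lem:hard}, $G_{\nu_2}$ is a single cluster of conductance at least $\varphi_0$, and $G_{\nu_1}$ is $(k,\varphi_0,\e)$-clusterable. Their costs differ by a factor of at least $1/(32d^3\e)>c/\e$. \qed

\end{document}
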